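\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Spectral Gaps from Sparse Impurities]
{Spectral Gaps for Planar Schr\"odinger Operators from Arbitrarily Sparse Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a bounded real symmetric operator of finite range on $\ell^2(\Z^2)$, and let $P$ be any set of sites. We determine the energies that can be removed from the spectrum of $H$ by a real potential supported on $P$: they are those at which no Weyl sequence vanishes asymptotically on $P$. No periodicity or ergodicity is assumed. The result follows from a theorem on unitary matrices: a symmetric unitary matrix with exponential decay in the plane always acquires a gap after multiplication by suitable diagonal phases. As an application, for an open and dense set of bounded Schr\"odinger operators on $\Z^2$, impurities on a given sublattice, however sparse, can open a gap at any prescribed energy, and they can also produce pure point spectrum.
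\end{abstract}


\maketitle

\section{Statement of the Results}

In what follows $P$ is a subset of $\Z^2$, the set of sites at which we are allowed to act. We write $|x|$ for the maximum norm of $x\in\Z^2$ and $\|x\|$ for its Euclidean norm. Functions are identified with multiplication operators. We call $P$ \emph{relatively dense} if $\dist(\cdot,P)$ is bounded. The example to keep in mind is $P=n\Z^2$ with $n$ very large.

\subsection{Results for Scattering Matrices}

By a \emph{scattering matrix} we mean a unitary operator $S$ on $\ell^2(P)$ such that, for some $C>0$,
$$
S_{xy}=S_{yx},\qquad |S_{xy}|\le Ce^{-|x-y|/C}\qquad (x,y\in P).
$$
We say that $S$ is \emph{gappable} if $1-ZS$ is invertible for some diagonal unitary $Z$. Inverses are always understood to be bounded.

\begin{thm}\label{t.unitary}
Every scattering matrix is gappable.
\end{thm}

\begin{rem}
Symmetry cannot be dropped. If $S$ is the translation of $\Z^2$ by a unit vector, then $ZS$ is unitarily equivalent to $S$ for every $Z$, and its spectrum is the whole circle.
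\end{rem}

\subsection{Results for Schr\"odinger Operators}

Let $H$ be a bounded operator on $\ell^2(\Z^2)$ whose matrix is real, symmetric and of finite range. We say that $H$ is \emph{observable from $P$ at} $E\in\R$ if there is $C$ with
\begin{equation}\label{e.obs}
\|u\|\le C\big(\|(H-E)u\|+\|1_Pu\|\big)\quad\text{for all }u\in\ell^2(\Z^2).
\end{equation}
An \emph{impurity potential} is a bounded real function on $\Z^2$ that vanishes off $P$.

\begin{thm}\label{t.criterion}
There is an impurity potential $W$ with $E\notin\spec(H+W)$ if and only if $H$ is observable from $P$ at $E$.
\end{thm}

Condition \eqref{e.obs} is equivalent to the invertibility of $H-E-i1_P$. So whenever absorbers placed on $P$ remove an energy from the spectrum, lossless scatterers at the same sites can remove it too.

The scatterers may be replaced by weakly coupled resonators.

\begin{corol}\label{c.decoration}
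Assume \eqref{e.obs} and let $\epsilon>0$. Join a new vertex to each site of $P$ by an edge of weight $\epsilon$. There is a bounded real potential on the new vertices for which $E$ lies outside the spectrum of the resulting operator.
\end{corol}

\begin{proof}
Take $W$ from Theorem~\ref{t.criterion}. Invertibility is an open condition, so we may suppose $\inf_P|W|>0$. Give the vertex joined to $x$ the potential $E-\epsilon^2/W(x)$. The Schur complement onto $\ell^2(\Z^2)$ at energy $E$ is then $H+W-E$.
\end{proof}

Now consider the operators
$$
(H_Vu)(x)=\sum_{\|y-x\|=1}u(y)+V(x)u(x),\qquad V\in\ell^\infty(\Z^2,\R).
$$
For these the obstruction in Theorem~\ref{t.criterion} is generically absent.

\begin{thm}\label{t.generic}
Let $P$ be relatively dense. For an open and dense set of $V\in\ell^\infty(\Z^2,\R)$, the following hold.
\begin{enumerate}
\item For every $E\in\R$ there is an impurity potential $W$ with $E\notin\spec(H_{V+W})$.
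\item There is an impurity potential $W$ such that $H_{V+W}$ has pure point spectrum.
\end{enumerate}
\end{thm}

\begin{rem}
Some potentials must be excluded. If $V=0$ and $P=2\Z^2$, the waves $\sin(\pi x_1/2)e^{i\theta x_2}$ vanish on $P$. They give $H_W$ absolutely continuous spectrum on $[-2,2]$ for every impurity potential $W$.
\end{rem}

The problem of creating gaps by local scatterers has a simple solution when every site carries one. Schenker and Aizenman \cite{SA} showed that attaching the same decoration to all vertices of a graph opens gaps at energies determined by the decoration. See \cite{Ku} for a survey of this and other mechanisms. For a general $P$, a large constant potential works if $E$ is outside the spectrum of the restriction of $H$ to $\Z^2\smallsetminus P$. Neither argument applies when waves of energy $E$ can travel through the complement of $P$. Theorem~\ref{t.criterion} and Corollary~\ref{c.decoration} settle the planar problem for all $P$ and all energies. We do not know of an earlier result of this kind for sparse $P$ and general $H$. In finite dimensions the criterion is elementary and belongs to the theory of fixed modes \cite{WD}. The difficulty here is to obtain a gap that survives in infinite volume.

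Random potentials supported on $P$ define the trimmed Anderson model. Its localization theory treats the bottom of the spectrum \cite{EK}, and strong disorder under restrictions on the energy or on the geometry of $P$ \cite{ES}. Elgart and Sodin \cite{ES} also show that localization can break down because of waves that vanish on $P$. Theorem~\ref{t.generic}(2) covers the entire spectrum and every relatively dense $P$, but its potential is constructed and is not identically distributed.

In one dimension, Avila and Damanik \cite{AD} proved that a generic bounded potential has pure point spectrum and Cantor essential spectrum. We do \emph{not} prove the planar analogue of their theorem. That would require a perturbation that is small everywhere, whereas ours is small only off an arbitrarily sparse set.

The closest work in method is the preprint \cite{O} on the planar Anderson model with independent uniform potentials at all sites. It studies the Dirichlet form with conductances $|S_{xy}|^2$, shows that closing one absorber with a random phase lowers this form on average, and drives the energy of the coordinate functions to zero. We use the same form, and the identity \eqref{e.mean} below is a version of the single-port comparison of \cite{O}. The physical picture goes back to \cite{AALR,Bu}. In our setting there is no translation invariance, and a gap requires estimates at every location. We obtain them from a minimization in finite blocks and an identity involving three sites. No theorem of \cite{O} is assumed.

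\section{Proof of the Result for Scattering Matrices}\label{s.unitary}

This section is devoted to Theorem~\ref{t.unitary}. In \S\ref{ss.moves} we introduce M\"obius moves, which replace $S$ by a matrix whose gappability implies that of $S$. In \S\ref{ss.local} we show that moves in distant blocks hardly interact. In \S\ref{ss.thin} we find a move that almost decouples most sites of a block, at a small cost in energy. In \S\ref{ss.three} we show that three suitably coupled sites allow a definite gain. These two facts are combined in \S\ref{ss.contract} to reduce the energy density by a fixed factor. Once the density is small, four more moves make the matrix almost diagonal (\S\ref{ss.final}).

\subsection{M\"obius Moves}\label{ss.moves}

Let $\D$ be the open unit disk. A \emph{move} is a function $a:P\to\D$ such that $1-aS$ is invertible. Every finitely supported $a$ is a move. Put $\rho=(1-|a|^2)^{1/2}$ and
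\begin{equation}\label{e.move}
S^a=-\bar a+\rho\,S(1-aS)^{-1}\rho=-\bar a+\rho\,(S+SXS)\,\rho,
\end{equation}
where $X=(1-aS)^{-1}a=a(1-Sa)^{-1}$. This matrix is symmetric.

If $u=(1-aS)^{-1}\rho\xi$ and $v=Su$, then
\begin{equation}\label{e.graph}
\rho\,\xi=u-av,\qquad \rho\,S^a\xi=v-\bar au .
\end{equation}
Hence $|\xi|^2-|S^a\xi|^2=|u|^2-|v|^2$ pointwise. So $S^a$ is an isometry, and by symmetry it is unitary. Composing two transformations of the form \eqref{e.graph} gives, for finitely supported $a$ and $b$,
\begin{equation}\label{e.compose}
(S^a)^b=\bar\theta\,S^{a*b}\,\bar\theta,\qquad a*b=\frac{a+b}{1+\bar ab},\quad \theta=\frac{1+\bar ab}{|1+\bar ab|}.
\end{equation}
In particular, the entries of $(S^a)^b$ and $S^{a*b}$ have the same moduli. If the supports are disjoint, then $(S^a)^b=S^{a+b}$.

\begin{lemma}\label{l.inherit}
If $S^a$ is gappable, then so is $S$.
\end{lemma}

\begin{proof}
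Let $1-ZS^a$ be invertible. After rotating some entries of $Z$ by a fixed small angle, we may suppose that $\inf|1+Z\bar a|>0$. Put $g=Z/(1+Z\bar a)$ and $T=S(1-aS)^{-1}$. The function $Z'=a+g\rho^2=(a+Z)/(1+\bar aZ)$ is unimodular, and
$$
1-ZS^a=(1+Z\bar a)(1-g\rho T\rho),\qquad 1-Z'S=(1-g\rho^2T)(1-aS).
$$
Since $1-(g\rho T)\rho$ is invertible, so is $1-\rho(g\rho T)$.
\end{proof}

A \emph{kernel} is a symmetric function $w:P\times P\to[0,\infty)$ that vanishes on the diagonal. We write
$$
c_{xy}=|S_{xy}|^2,\qquad p_x(S)=1-c_{xx}=\sum_{y\ne x}c_{xy},\qquad e_x(S)=\sum_yc_{xy}\,w(x,y),
$$
and we call $e_x$ the \emph{energy} at $x$. Our kernels will grow much more slowly than $S$ decays, so the sums below converge absolutely.

\begin{lemma}\label{l.one}
Let $b$ be supported at one site $x$, with $b_x$ uniformly distributed on a circle of radius $r\le1/2$ about $0$. Then, for some $\kappa\in[r^2,1/3]$,
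\begin{equation}\label{e.mean}
\E\sum_y\big(e_y(S^b)-e_y(S)\big)=\kappa\sum_{y,z}c_{xy}c_{xz}\big[w(y,z)-w(x,y)-w(x,z)\big].
\end{equation}
Moreover, $\E\sqrt{p_y(S^b)}\le\sqrt{p_y(S)}$ for $y\neq x$. If $r=1/2$, then $\E\sqrt{p_x(S^b)}\le\frac{19}{20}\sqrt{p_x(S)}$.
\end{lemma}

\begin{proof}
Let $s=S_{xx}$ and $\gamma=b_x/(1-sb_x)$. Then $\E\gamma=0$, and $\kappa:=\E|\gamma|^2=r^2/(1-r^2|s|^2)$. For $y,z\ne x$, formula \eqref{e.move} gives
$$
S^b_{yz}=S_{yz}+\gamma S_{yx}S_{xz},\qquad
|S^b_{xy}|^2=\frac{1-r^2}{|1-sb_x|^2}\,c_{xy}=\big(1+2\re(s\gamma)-p_x|\gamma|^2\big)c_{xy}.
$$
Averaging yields \eqref{e.mean}; note that the bracket vanishes if $y=x$ or $z=x$. For $y\ne x$ we have $\E S^b_{yy}=S_{yy}$, so the second claim follows from Jensen's inequality. Finally let $r=1/2$. The nonconstant Taylor coefficients of $(1-t)^{-1/2}$ are at most $1/2$, so Parseval's identity gives $\E|1-sb_x|^{-1}\le13/12$. It remains to note that $\frac{\sqrt3}2\cdot\frac{13}{12}<\frac{19}{20}$.
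\end{proof}

We call a kernel \emph{$A$-tame} if, for every $x\in P$ and all finitely supported weights $\nu_y\ge0$,
\begin{equation}\label{e.tame}
\sum_{y,z}\nu_y\nu_z\big[w(y,z)-w(x,y)-w(x,z)\big]\le A\Big(\sum_y\nu_y\,w(x,y)\Big)^2 .
\end{equation}
For such a kernel, the right side of \eqref{e.mean} is at most $Ae_x^2/3$. If $w(y,z)=(f(y)-f(z))^2$ with $f$ real, the left side of \eqref{e.tame} equals
\begin{equation}\label{e.square}
-2\Big(\sum_y\nu_y\big(f(y)-f(x)\big)\Big)^2\le0 .
\end{equation}

\subsection{Locality}\label{ss.local}

We say that $S$ has \emph{range} $R$ if $|S_{xy}|\le e^{1-|x-y|/R}$ for all $x,y$. A scattering matrix has range $R$ for all large $R$. In this subsection and the next one, $S$ has range $R$, the number $R$ is large, and
\begin{equation}\label{e.setting}
\delta=10^{-3},\qquad R\log^2R\le L\le R^2,\qquad \mu=\frac{\delta}{100R},\qquad w(x,y)\le4e^{\mu|x-y|}.
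\end{equation}
A quantity is \emph{negligible} if it is $O(R^{-k})$ for every $k$, uniformly in all other data. The basic example is $R^Ce^{10\mu L}e^{-\delta L/(4R)}$.

A \emph{block} is a nonempty set $B\subset P$ of diameter at most $L$. Thus $\#B\le4R^4$. We put $d(x)=\dist(x,B)$ and $B^+=\{x\in P:d(x)\le\delta L\}$. If $a$ is supported in $B$, then $X$ is supported in $B\times B$, and therefore
\begin{equation}\label{e.tail}
|(SXS)_{xy}|\le30R^4\,\|X\|\,e^{-(d(x)+d(y))/R}.
\end{equation}

\begin{lemma}\label{l.glue}
Let $B_j$ be blocks such that the sets $B_j^+$ are pairwise disjoint. Let $a_j$ be supported in $B_j$, with $\|X_j\|\le R^{200}$. Then $a=\sum_ja_j$ is a move, and $S^a$ has range $2L$. For $x\in B_j^+$, the sum
$$
\sum_y|S^a_{xy}-S^{a_j}_{xy}|\,e^{\mu|x-y|}
$$
is negligible. If $x$ lies in no $B_j^+$, the same is true with $S$ in place of $S^{a_j}$. In particular, the corresponding differences of $e_x$ and of $p_x$ are negligible.
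\end{lemma}

\begin{proof}
Let $\|K\|_\mu$ be the supremum of the row and column sums of $|K_{xy}|e^{\mu|x-y|}$. This norm is submultiplicative and dominates the operator norm.

Write the compression of $S$ to $\bigcup B_j$ as $S_0+S_1$, where $S_0$ consists of the diagonal blocks, and let $X_0=\sum_jX_j$. Then
$$
\|S\|_\mu\le R^C,\qquad\|X_0\|_\mu\le R^Ce^{\mu L},\qquad\|S_1\|_\mu\le R^Ce^{-\delta L/(2R)}.
$$
We have $(1-aS_0)^{-1}=1+X_0S_0$ and $1-a(S_0+S_1)=(1-aS_0)(1-X_0S_1)$. By the Neumann series, $a$ is a move, $X=(1-X_0S_1)^{-1}X_0$, and $\|X-X_0\|_\mu$ is negligible. It follows that $\|S^a\|_\mu\le R^Ce^{\mu L}\le e^{2\mu L}$. Since $\mu\ge1/(2L)$ and $|S^a_{xy}|\le1$, the matrix $S^a$ has range $2L$.

Let $x\in B_j^+$, and let $B'$ be the union of the other blocks. By \eqref{e.move},
$$
|S^a_{xy}-S^{a_j}_{xy}|\le1_{B'}(y)\,|(S+SX_jS)_{xy}|+|(S1_{B'}X_0S)_{xy}|+|(S(X-X_0)S)_{xy}|.
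$$
The set $B'$ is at distance more than $\delta L$ from both $x$ and $B_j$. By the range of $S$, by \eqref{e.tail}, and by the bounds above, each of the three terms has a negligible weighted sum. If $x$ lies in no $B_j^+$, use the same argument with $X_j=0$ and with $B'$ the union of all blocks.
\end{proof}

\subsection{Thinning Lemma}\label{ss.thin}

Fix a block $B$, and a set $Q$ of diameter at most $3L$ with $B^+\subset Q\subset P$. For $a\in\D^B$ let
$$
\cE(a)=\sum_{x\in Q}e_x(S^a),\qquad\Delta(a)=\sum_{x\in P}\big(e_x(S^a)-e_x(S)\big).
$$
To keep $\|X\|$ under control we use a fractional power, as in \cite{AM}. Define
$$
N(a)=\sum_v\re\,\langle v,(1-aS)^{-1}v\rangle^{1/2},
$$
where $v$ runs over the nonzero vectors $1_x+i^k1_y$ with $x,y\in B$ and $0\le k\le3$. Here $1_x$ is the unit vector at $x$, and inner products are linear in the second variable.

Since $\|aS\|<1$, each of these inner products has real part at least $\|v\|^2/2$. So $N$ is pluriharmonic on $\D^B$, and $N\ge1$. In the right half-plane $\re z^{1/2}\ge(|z|/2)^{1/2}$. Together with polarization, this gives
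\begin{equation}\label{e.N}
\|X\|\le8R^4N(a)^2,\qquad N(0)\le128R^8 .
\end{equation}

If $x\notin B^+$, then $|S^a_{xy}-S_{xy}|\le1_B(y)|S_{xy}|+|(SXS)_{xy}|$. For $s,s'$ in the closed unit disk, $\big||s'|^2-|s|^2\big|\le(2|s'-s|)^{1/2}$. Also $w(x,y)\le4e^{\mu(d(x)+L+d(y))}$. Summing over $x\notin Q$ and using \eqref{e.tail} and \eqref{e.N}, we get
\begin{equation}\label{e.localize}
|\Delta(a)-\cE(a)+\cE(0)|\le R^{-100}N(a).
\end{equation}

\begin{lemma}\label{l.thin}
Let $w$ be $A$-tame and let $\beta>0$. There is $a\in\D^B$ such that
\begin{gather}
\cE(a)+R^{-21}N(a)\le e^{8\sqrt{A\beta}}\big(\cE(0)+R^{-10}\big),\label{e.cost}\\
\sqrt{p_x(S^a)}\le\frac{7A}{\beta}\,e_x(S^a)^2+R^{-100}\quad\text{for all }x\in B.\label{e.thin}
\end{gather}
\end{lemma}

\begin{proof}
For $t>0$ put
$$
U(a)=\sum_{x\in B}\sqrt{p_x(S^a)},\qquad G_t=\cE(0)+\Delta+R^{-20}N+tU,\qquad g(t)=\inf_{\D^B}G_t .
$$
By \eqref{e.localize}, $G_t\ge\cE+R^{-21}N\ge0$.

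Suppose that $G_t(a)\le g(t)+\tau$. Given $x\in B$, replace $a$ by $a*b$, where $b$ is as in Lemma~\ref{l.one} with $r=1/2$. The mean of $N$ is unchanged, because $a*b$ is holomorphic in $b$. By \eqref{e.compose} and Lemma~\ref{l.one}, the mean change of $G_t$ is at most $\frac A3e_x^2-\frac t{20}\sqrt{p_x}$, where $e_x$ and $p_x$ refer to $S^a$. This change is at least $-\tau$. Hence
\begin{equation}\label{e.EL}
t\sqrt{p_x}\le7Ae_x^2+20\tau .
\end{equation}
Since $\sqrt{p_x}\le p_x^{1/4}$, we may take square roots in \eqref{e.EL} and sum over $B$ to obtain
$$
tU(a)\le3\sqrt{At}\,\cE(a)+\#B\sqrt{20t\tau}.
$$
Now $g(2t)\le G_t(a)+tU(a)$ and $\cE(a)\le G_t(a)$. Letting $\tau\to0$, we find
$$
g(2t)\le\big(1+3\sqrt{At}\big)\,g(t).
$$
Apply this with $t=2^{-k}\beta$ for $k\ge1$. We have $3\sum_{k\ge1}2^{-k/2}<8$ and $\limsup_{t\to0}g(t)\le\cE(0)+R^{-20}N(0)$. Therefore $g(\beta)\le e^{8\sqrt{A\beta}}(\cE(0)+R^{-11})$. Any $a$ with $G_\beta(a)$ close enough to $g(\beta)$ satisfies \eqref{e.cost}, and by \eqref{e.EL} it satisfies \eqref{e.thin}.
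\end{proof}

\subsection{Three-Site Lemma}\label{ss.three}

Let $w_0(x,y)=\|x-y\|^2/L^2$, and write $t_x$ for the energy at $x$ with respect to $w_0$. For a scattering matrix $S$ and $i=1,2$, define
$$
\phi_i(x)=x_i/L,\qquad\Gamma^i=[S,\phi_i],\qquad J^i=\Gamma^iS^*=S\phi_iS^*-\phi_i .
$$
These last two matrices are bounded, and $J^i$ is Hermitian. By unitarity,
\begin{equation}\label{e.rows}
\sum_{i,y}|J^i_{xy}|^2=\sum_{i,y}|\Gamma^i_{xy}|^2=t_x,\qquad J^i_{xx}=\sum_yc_{xy}\big(\phi_i(y)-\phi_i(x)\big).
\end{equation}
By \eqref{e.square}, for $w=w_0$ the right side of \eqref{e.mean} is
\begin{equation}\label{e.gain}
-2\kappa\sum_i(J^i_{xx})^2 .
\end{equation}
So a diagonal entry of $J^i$ produces a gain. We now show how to use the other entries.

\begin{lemma}\label{l.three}
Given $C,c>0$, there is $c'>0$ with the following property. Let $x,y,z\in P$ with $x\ne y$. Suppose that $t_x,t_y,t_z\le C$, and that $|J^i_{yz}S_{yx}S_{xz}|\ge c$ for some $i$. Then there is a random move $b$ supported in $\{x,y,z\}$, with fixed moduli and independent uniform phases, such that
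$$
\E\sum_{q\in P}\big(t_q(S^b)-t_q(S)\big)\le-c'.
$$
\end{lemma}

\begin{proof}
If $z=y$, make a single move at $y$ and use \eqref{e.gain}.

Otherwise, first make moves $b'_q=r\zeta_q$ at the sites $q\in\{y,z\}\smallsetminus\{x\}$, where $r$ is small and the $\zeta_q$ are uniform phases. By \eqref{e.gain}, they do not increase the mean energy. Then make a move of radius $1/2$ at $x$. By \eqref{e.gain} again, it suffices to bound $\E m^2$ from below, where $m$ is the entry $J^i_{xx}$ computed for $S^{b'}$.

Let $f=\phi_i-\phi_i(x)$ and $\xi=(1-b'S)^{-1}1_x$. Then $S^{b'}1_x=(1-|b'|^2)^{1/2}S\xi$ and $b'S\xi=\xi-1_x$. Since $f(x)=0$, we obtain
$$
m=\langle S\xi,fS\xi\rangle-\langle b'S\xi,fb'S\xi\rangle=\langle\xi,(S^*fS-f)\xi\rangle=\big\langle\xi,\overline{J^i}\,\xi\big\rangle .
$$
In the last step the bar denotes entrywise conjugation, and we used the symmetry of $S$.

The vector $\xi=\sum_{k\ge0}(b'S)^k1_x$ is supported in $\{x,y,z\}$, where the entries of $J^i$ are bounded by $\sqrt C$. Its $k$th term has norm at most $r^k$ and is homogeneous of degree $k$ in the $\zeta_q$. If $z\ne x$, the Fourier coefficient of $\bar\zeta_y\zeta_z$ in $m$ therefore has modulus
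$$
r^2|S_{yx}J^i_{yz}S_{zx}|+O(r^4).
$$
If $z=x$, the coefficient of $\bar\zeta_y$ has modulus $r|S_{yx}J^i_{yx}|+O(r^3)$. The implied constants depend only on $C$. Choosing $r$ small in terms of $C$ and $c$ gives the required lower bound.
\end{proof}

\subsection{Contraction of the Energy Density}\label{ss.contract}

For an integer $R$, an \emph{$R$-square} is a translate of $\{1,\dots,R\}^2$ by an element of $R\Z^2$. Sums over a square are taken over its points in $P$. We say that $S$ has \emph{type} $(R,\sigma)$ if it has range $R$ and
$$
\sum_{x\in Q}\sum_yc_{xy}\|x-y\|^2\le\sigma R^2\quad\text{for every $R$-square }Q.
$$

\begin{lemma}\label{l.contract}
For every $\sigma_0>0$ there are $c\in(0,1)$ and $R_*$ with the following property. If $S$ has type $(R,\sigma)$, where $R\ge R_*$ and $1/R\le\sigma\le\sigma_0$, then some $S^a$ has type $(R',(1-c)\sigma)$, where $R\le R'\le4R\log^2R$.
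\end{lemma}

\begin{proof}
Choose a multiple $L$ of $R/\delta$ between $R\log^2R$ and $2R\log^2R$. For an $L$-square $Q$, let $Q_s$ be the set of points of $P$ at distance more than $sL$ from $\Z^2\smallsetminus Q$. Put $B=Q_{2\delta}$, so that $B^+\subset Q$, and let
$$
D=\sum_{x\in Q}t_x(S)\le\sigma .
$$
This is where the dimension matters: the bound on $D$ does not grow with $L$.

We shall find a move supported in $B$, with $\|X\|\le R^{200}$, after which this sum is at most $(1-2c)\sigma$. Lemma~\ref{l.glue}, applied to all $L$-squares at once, then completes the proof with $R'=2L$. If $D\le\sigma/2$, the zero move will do. So assume $D>\sigma/2$.

\medskip
\noindent\textit{Step 1: Thinning.}
By rescaling a fixed smooth function, we obtain $\chi:\R^2\to[0,1]$ that vanishes on $P\smallsetminus B$ and equals $1$ on $Q_{4\delta}$. Let $\eta\in(0,1/2]$ be a constant, to be chosen in terms of $\sigma_0$ at the end, and set
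$$
w(x,y)=w_0(x,y)\big(1-\eta\chi(x)\chi(y)\big).
$$
We claim that $w$ is $A$-tame with $A=A_0\eta$, where $A_0$ is an absolute constant. Use $L$ as the unit of length, and let $m=\sum\nu_y(y-x)$ and $M=\sum\nu_y\|y-x\|^2$. The bracket in \eqref{e.tame} vanishes when $y=x$ and when $z=x$. Apply Taylor's formula at $x$, to first order with a quadratic remainder, in $y$ and then in $z$. The term $w_0$ leaves no remainder, and $w-w_0$ has derivatives of size $O(\eta)$. So the left side of \eqref{e.tame} is
$$
-2\big(1-\eta\chi(x)^2\big)\|m\|^2+O\big(\eta\|m\|M+\eta M^2\big)\le C\eta M^2 .
$$
Since $w\ge w_0/2$, the claim follows.

Take $\beta=c_0\eta$, where $c_0$ is an absolute constant so small that $e^{8\sqrt{A\beta}}\le1+\eta\delta/2$. The number $K=7A/\beta$ is independent of $\eta$. Let $a$ be given by Lemma~\ref{l.thin}, and let primes refer to $S'=S^a$. We have
$$
\cE(0)=(1-\eta)D+\eta F,\qquad F=\sum_{x\in Q}\sum_yc_{xy}\,w_0(x,y)\big(1-\chi(x)\chi(y)\big),
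$$
and likewise $\cE(a)=(1-\eta)D'+\eta F'$. The frame of width $5\delta L$ in $Q$ is a union of $R$-squares, so it contributes at most $20\delta\sigma$ to $F$. The contribution of $Q_{5\delta}$ is negligible, because $S$ has range $R$. Thus $F\le21\delta\sigma$, and \eqref{e.cost} gives
$$
(1-\eta)D'+\eta F'\le(1-\eta)D+22\eta\delta\sigma,\qquad N(a)\le R^{22}.
$$
If $D'\le D-\eta\delta\sigma$, then $a$ is the move we want. In the remaining case,
\begin{equation}\label{e.remaining}
0.49\,\sigma\le D'\le(1+\eta)\sigma,\qquad F'\le23\delta\sigma .
\end{equation}

\medskip
\noindent\textit{Step 2: A bounded number of sites carry almost all of $D'$.}
By \eqref{e.move}, \eqref{e.tail} and \eqref{e.N},
\begin{equation}\label{e.decay}
|S'_{xy}|\le|S_{xy}|+R^Ce^{-(d(x)+d(y))/R}\qquad(x\ne y).
\end{equation}
As $w_0\le2$ on $Q\times Q$, it follows that $t'_x\le2p'_x+R^{-100}$ for $x\in B$. On the other hand, \eqref{e.thin} gives $\sqrt{p'_x}\le K(t'_x)^2+R^{-100}$. Hence every $x\in B$ satisfies
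$$
t'_x\le R^{-10}\qquad\text{or}\qquad t'_x\ge c_1:=(2K)^{-2/3}.
$$
Let $\Omega$ be the set of sites of the second kind. Then $\#\Omega\le2\sigma_0/c_1$. Since $\chi$ vanishes off $B$,
\begin{equation}\label{e.outside}
\sum_{x\in Q\smallsetminus\Omega}t'_x+\sum_{x\in\Omega,\ y\notin\Omega}c'_{xy}\,w_0(x,y)\le F'+2\sum_{x\in B\smallsetminus\Omega}t'_x\le24\delta\sigma .
\end{equation}
By \eqref{e.remaining}, $\Omega$ is not empty. In particular $\sigma\ge c_1/2$.

\medskip
\noindent\textit{Step 3: Finding three sites.}
In this step $\Gamma^i$ and $J^i$ refer to $S'$. Squared Hilbert--Schmidt norms $\|\cdot\|_2^2$, and the corresponding inner products, are summed over $i=1,2$.

By \eqref{e.decay}, $|J^i_{yz}|\le R^Ce^{-d(z)/(2R)}$ for $y\in B$. So the part of $J$ with rows in $\Omega$ and columns outside $Q$ is negligible. The part with rows in $\Omega$ and columns in $Q\smallsetminus\Omega$ has squared norm at most $24\delta\sigma$, by \eqref{e.rows}, \eqref{e.outside} and the fact that $J^i$ is Hermitian. Consequently
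$$
\|J_{\Omega\Omega}\|_2^2\ge D'-49\delta\sigma\ge0.4\,\sigma .
$$
Next, $J=\Gamma(S')^*$, so \eqref{e.outside} gives
$$
\big\|J_{\Omega\Omega}-\Gamma_{\Omega\Omega}(S'_{\Omega\Omega})^*\big\|_2^2\le\|\Gamma_{\Omega,P\smallsetminus\Omega}\|_2^2\le24\delta\sigma\le\tfrac14\|J_{\Omega\Omega}\|_2^2 .
$$
The inner product of $J_{\Omega\Omega}$ with $\Gamma_{\Omega\Omega}(S'_{\Omega\Omega})^*$ therefore has modulus at least $\frac12\|J_{\Omega\Omega}\|_2^2\ge c_1/10$. The matrix $\Gamma^i$ has zero diagonal, and $|\Gamma^i_{yx}|\le|S'_{yx}|$ on $\Omega\times\Omega$. Expanding the inner product, we find $i$ and $x,y,z\in\Omega$ with $x\ne y$ and
$$
|J^i_{yz}S'_{yx}S'_{xz}|\ge\frac{c_1}{20\,(\#\Omega)^3}\ge c_2 .
$$
The constant $c_2>0$ depends on $\sigma_0$ but not on $\eta$.

\medskip
\noindent\textit{Step 4: The gain.}
Apply Lemma~\ref{l.three} to $S'$, with $C=2\sigma_0$ and $c=c_2$. It provides a random move $b$ and a constant $c'$, again independent of $\eta$. The mean of $N(a*b)$ is $N(a)$. So, with $\Delta$ now defined by $w_0$, some outcome $a''=a*b$ satisfies
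$$
\Delta(a'')+R^{-50}N(a'')\le\Delta(a)+R^{-50}N(a)-c' .
$$
By \eqref{e.localize} and the bound $N(a)\le R^{22}$,
$$
\sum_{x\in Q}t_x(S^{a''})+\tfrac12R^{-50}N(a'')\le D'-\tfrac12c'\le\sigma+\eta\sigma_0-\tfrac12c' .
$$
Choose $\eta=\min\{1/2,\,c'/(4\sigma_0)\}$. The right side is then at most $(1-c'/(4\sigma_0))\sigma$. Also $N(a'')\le R^{51}$, so that $\|X\|\le R^{200}$ by \eqref{e.N}. Thus $2c=\min\{\eta\delta,\,c'/(4\sigma_0)\}$ works in all cases.
\end{proof}

\subsection{Completion of the Proof of Theorem~\ref{t.unitary}}\label{ss.final}

\begin{lemma}\label{l.small}
If $R$ is large and $S$ has type $(R,\sigma)$ with $\sigma\le(\log R)^{-100}$, then $S$ is gappable.
\end{lemma}

\begin{proof}
Put $\lambda=\log R$ and $L=R\lceil\lambda^{20}\rceil$. For $0\le j\le4$, let $R_j=\lambda^{3j}R$ and $\ell_j=\lambda^2R_j$. Color the $L$-squares with four colors according to the parities of their two coordinates. Let $P_j$ be the set of points of $P$ in squares of the first $j$ colors. Consider the kernels
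$$
v_j(x,y)=\sum_{i=1}^2\Big(\cosh\frac{x_i-y_i}{\ell_j}-1\Big)+\sum_{q\in P_j}\big(1_q(x)-1_q(y)\big)^2 .
$$
They are $1$-tame. This follows from \eqref{e.square} and the identity
$$
\cosh(s-t)-\cosh s-\cosh t+1=(\cosh s-1)(\cosh t-1)-\sinh s\sinh t .
$$
The conditions \eqref{e.setting} hold for $R_j$, $L$ and $v_j$.

Starting from $S_0=S$, we construct by successive moves matrices $S_j$ of range $R_j$ such that
\begin{equation}\label{e.induction}
\sum_{x\in Q}\sum_y|(S_j)_{xy}|^2\,v_j(x,y)=O(\lambda^{-50})\quad\text{for every $L$-square }Q.
\end{equation}
For $j=0$, the pairs with $|x-y|\le\ell_0$ contribute at most $\sigma L^2/\ell_0^2\le\lambda^{-50}$, and the other pairs contribute a negligible amount.

Suppose that $S_j$ has been found, with $j\le3$. For each square of color $j+1$, let $B$ be its intersection with $P$. If $B$ is not empty, apply Lemma~\ref{l.thin} to $S_j$ and $v_j$ with $\beta=1$, taking for the larger set the points of $P$ in this square and its eight neighbors. By \eqref{e.cost} and \eqref{e.thin}, both $\cE(a)$ and $\sum_{x\in B}p_x$ are $O(\lambda^{-50})$, and $N(a)\le R_j^{21}$. Combine these moves by Lemma~\ref{l.glue}, and call the result $S_{j+1}$.

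The matrix $S_{j+1}$ satisfies \eqref{e.induction} with the kernel $v_j$, and $\sum p_x=O(\lambda^{-50})$ over each square of color $j+1$. The first fact gives $|(S_{j+1})_{xy}|^2(\cosh(|x-y|/\ell_j)-1)\le1$, so $S_{j+1}$ has range $R_{j+1}=\lambda\ell_j$. For $x\ne y$ we have
$$
v_{j+1}(x,y)\le v_j(x,y)+1_{P_{j+1}\smallsetminus P_j}(x)+1_{P_{j+1}\smallsetminus P_j}(y).
$$
When $|x-y|\le L$, the contribution of the last two terms is controlled by the second fact. When $|x-y|>L$, these terms are at most $v_j(x,y)$ each. This proves \eqref{e.induction} for $j+1$.

Now $P_4=P$ and $\ell_4\le L$, so $v_4(x,y)\ge\frac12e^{|x-y|/L}$ for $x\neq y$. Let $Y$ be the off-diagonal part of $S_4$. By \eqref{e.induction}, for any two $L$-squares,
$$
\|1_QY1_{Q'}\|\le C\lambda^{-25}e^{-\dist(Q,Q')/(2L)} .
$$
The Schur test gives $\|Y\|<1$. Choose $Z$ so that the diagonal entries of $ZS_4$ are real and nonpositive. Then $1-ZS_4$ differs by $ZY$ from a diagonal operator with entries at least $1$, so it is invertible. By Lemma~\ref{l.inherit}, $S$ is gappable.
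\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.unitary}]
Choose $\sigma_0\ge1$ that bounds $\sum_yc_{xy}\|x-y\|^2$ for all $x$. Then $S$ has type $(R_0,\sigma_0)$ for every large integer $R_0$. Fix such an $R_0$, and apply Lemma~\ref{l.contract} repeatedly. This produces types $(R_j,\sigma_j)$ with $\sigma_j=(1-c)^j\sigma_0$. We can continue as long as $\sigma_j>(\log R_j)^{-100}$, because this inequality implies $\sigma_j\ge1/R_j$.

Since $\log R_{j+1}\le\log R_j+\sqrt{\log R_j}$, we have $\log R_j=O(j^2)$. As $\sigma_j$ decays exponentially, Lemma~\ref{l.small} applies after finitely many steps. Lemma~\ref{l.inherit} finishes the proof.
\end{proof}

\section{Proof of the Results for Schr\"odinger Operators}\label{s.schrodinger}

We first deduce Theorem~\ref{t.criterion}, and then verify its hypothesis for generic potentials.

\subsection{Reduction to a Scattering Matrix}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
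We may suppose that $E=0$. If $H+W$ is invertible, then $\|u\|\le C\|(H+W)u\|$, and \eqref{e.obs} follows.

Conversely, assume \eqref{e.obs} and let $H_\pm=H\pm i1_P$. Taking imaginary parts of $\langle u,H_\pm u\rangle$ gives $\|1_Pu\|^2\le\|u\|\,\|H_\pm u\|$. So if $H_\pm u_n\to0$ for unit vectors $u_n$, then $1_Pu_n\to0$ and $Hu_n\to0$, contrary to \eqref{e.obs}. Thus $H_-$ and its adjoint $H_+$ are bounded below, and $G=H_-^{-1}$ exists.

The matrix of $G$ is symmetric. It decays exponentially by the Combes--Thomas argument: since $H$ has finite range, $e^{k\cdot x}H_-e^{-k\cdot x}$ is close to $H_-$ in norm for small $k\in\R^2$.

Let $K$ be the compression of $G$ to $\ell^2(P)$. The resolvent identity gives $K-K^*=2iK^*K$. Hence $S=1+2iK$ is a symmetric isometry, and so it is a scattering matrix. By Theorem~\ref{t.unitary}, $1-ZS$ is invertible for some diagonal unitary $Z$. After a small change of $Z$, we may suppose that $\inf|1-Z|>0$. Then $Z=(W+i)/(W-i)$ for a bounded real function $W$ on $P$, and
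$$
1-ZS=(1-Z)\big(1+(W+i)K\big).
$$
So $1+(W+i)K$ is invertible on $\ell^2(P)$. It follows that $H+W=\big(1+(W+i)1_PG\big)H_-$ is invertible on $\ell^2(\Z^2)$.
\end{proof}

\subsection{Generic Observability}

Suppose that $\dist(\cdot,P)\le n_0$, where $n_0$ is a positive integer, and write $\Lambda_n=\{x:|x|\le n\}$. The next lemma rests on solving the eigenvalue equation for the potential, a device familiar from \cite{KS}. A generic observation property also plays a role in \cite{O}.

\begin{lemma}\label{l.observe}
There is $n$, depending only on $n_0$, with the following property. Suppose that the numbers $V(x)$, $x\in\Lambda_n$, are algebraically independent over $\Q$. Let $E\in\R$, and let $u:\Lambda_{n+1}\to\R$ satisfy $H_Vu=Eu$ on $\Lambda_n$ and $u=0$ on $P\cap\Lambda_n$. Then $u(0)=0$.
\end{lemma}

\begin{proof}
Suppose that $u(0)\ne0$. Let $\Sigma=\{u\ne0\}$ and $s_k=\#(\Sigma\cap\Lambda_k)$, and fix $n_0\le k\le n$.

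If $y\in\Sigma\cap\Lambda_{k-n_0}$, the box $y+\Lambda_{n_0}$ meets $P$. So it contains a site $x\notin\Sigma$ that has a neighbor in $\Sigma$. At such a site the equation says that the values of $u$ at the neighbors sum to zero. Each $x$ arises from at most $(2n_0+1)^2$ points $y$, and distinct sites that are congruent modulo $3\Z^2$ have no common neighbor. Hence the $s_{k+1}$ nonzero values of $u$ on $\Lambda_{k+1}$ satisfy $r$ independent linear relations over $\Q$, where
$$
r\ge c\,s_{k-n_0},\qquad c=\tfrac19(2n_0+1)^{-2}.
$$

The field generated by the ratios of these values therefore has transcendence degree at most $s_{k+1}-r-1$. After adjoining $E$, the degree is at most $s_{k+1}-r$. By the equation, the enlarged field contains $V(x)$ for every $x\in\Sigma\cap\Lambda_k$. So $s_k\le s_{k+1}-r$, and consequently
$$
s_{k+1}\ge(1+c)\,s_{k-n_0}.
$$
Since $s_0=1$ and $s_k\le(2k+1)^2$, this is impossible for large $n$.
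\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
Let $\mathcal O$ be the set of $V$ such that $H_V$ is observable from $P$ at every real energy. The quantity
$$
\inf_{\|u\|=1}\big(\|(H_V-E)u\|+\|1_Pu\|\big)
$$
is Lipschitz in $(V,E)$ and tends to infinity with $|E|$. So $\mathcal O$ is open.

Take $n$ from Lemma~\ref{l.observe}. Any bounded potential can be approximated uniformly by a potential $V$ whose values form a finite algebraically independent set, and which uses disjoint sets of values on distinct cosets of $(2n+1)\Z^2$. Lemma~\ref{l.observe} applies to $V$ on every box $x+\Lambda_n$. Fix $E$. By linear algebra,
$$
|u(x)|^2\le C\sum_{y\in x+\Lambda_n}\big(|(H_Vu-Eu)(y)|^2+1_P(y)|u(y)|^2\big)
$$
for all $u$. Only finitely many local patterns of $(V,P)$ occur, so $C$ can be taken independent of $x$. Summing over $x$ gives \eqref{e.obs}. So $\mathcal O$ is dense.

For $V\in\mathcal O$, part (1) follows from Theorem~\ref{t.criterion}. Part (2) follows from Lemma~\ref{l.pp} in the appendix.
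\end{proof}

\appendix

\section{Pure Point Spectrum via Insulating Annuli}

The argument below combines barriers, in the spirit of \cite{KMP}, with spectral averaging \cite{SW}. We use three standard facts about a bounded self-adjoint operator $T$ of finite range on $\ell^2(\Z^2)$; see \cite{AW}.
\begin{enumerate}
\item If $E\notin\spec T$, the matrix of $(T-E)^{-1}$ decays exponentially.
\item For almost every $E$ with respect to any spectral measure of $T$, the equation $Tu=Eu$ has a nonzero polynomially bounded solution.
\item If $\mathcal N\subset\R$ is a Borel set of Lebesgue measure zero and $x\in\Z^2$, then for almost every $t\in\R$ the spectral measure of the vector $1_x$ for $T+t1_{\{x\}}$ gives $\mathcal N$ no weight.
\end{enumerate}

\begin{lemma}\label{l.pp}
If $H$ is observable from $P$ at every real energy, then $H+W$ has pure point spectrum for some impurity potential $W$.
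\end{lemma}

\begin{proof}
By Theorem~\ref{t.criterion} and the compactness of $\spec H$, there are $\gamma>0$ and impurity potentials $W_0=0,W_1,\dots,W_{m-1}$ such that every real $E$ is at distance at least $2\gamma$ from one of the sets $\spec(H+W_k)$. Let $(\omega_x)_{x\in P}$ be independent and uniform on $[-\gamma,\gamma]$, and let $\omega=0$ off $P$. Define
$$
W=W_k+\omega\quad\text{on }A_n=\{n^2\le|x|<(n+1)^2\},\qquad\text{where }k\equiv n\pmod m .
$$

Let $T_n$ be the restriction of $H+W$ to
$$
D_n=\{n^2+n\le|x|<(n+m)^2+n+m\}.
$$
Let $\mathcal N$ be the set of $E$ such that $\dist(E,\spec T_n)<n^{-5}$ for infinitely many $n$. Since $\#D_n=O(n^3)$, the Borel--Cantelli lemma shows that $\mathcal N$ has Lebesgue measure zero. This set does not change when a single $\omega_x$ is changed. By (3) and Fubini's theorem, almost surely the spectral measures of all the vectors $1_x$, $x\in P$, give it no weight.

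These vectors are jointly cyclic for $H+W$. Indeed, the orthogonal complement of their cyclic subspace is invariant and consists of vectors that vanish on $P$. If it were nonzero, it would contain a Weyl sequence violating \eqref{e.obs}. So, almost surely, the spectral projection of $\mathcal N$ is zero.

Now let $E\notin\mathcal N$, and let $u$ be a polynomially bounded solution of $(H+W)u=Eu$. Choose $k$ with $\dist(E,\spec(H+W_k+\omega))\ge\gamma$, and let $n\equiv k\pmod m$. The vector $(H+W_k+\omega-E)(1_{A_n}u)$ is supported within a bounded distance of the boundary of $A_n$. By (1), $u=O(e^{-cn})$ within a bounded distance of $\{|x|=n^2+n\}$. The same holds with $n+m$ in place of $n$. Hence $(T_n-E)(1_{D_n}u)$ is exponentially small in $n$. Since $E\notin\mathcal N$, so is $1_{D_n}u$.

These sets $D_n$ cover all but finitely many sites, so $u\in\ell^2(\Z^2)$. By (2), every spectral measure of $H+W$ is carried by eigenvalues.
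\end{proof}

\end{document}
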